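\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\usepackage[hidelinks]{hyperref}
\spnewtheorem{numclaim}{Claim}{\bfseries}{\itshape}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LP}{\textsc{Leveled Planarity}}
\newcommand{\CO}{\textsc{Circulating Orientation}}
\newcommand{\RA}{\textsc{Row Alignment}}
\newcommand{\FF}{\textsc{Flat Folding}}
\newcommand{\SAT}{\textsc{(3,4)-SAT}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}
#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\begin{document}
\title{Leveled Planarity and Track Number are NP-hard for Treewidth Two and for Pathwidth Three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Leveled Planarity and Track Number for Small Width}
\institute{}
\maketitle

\begin{abstract}
Testing whether a graph is leveled planar, has track number at most three, or has layered pathwidth one is NP-complete. Bannister, Devanny, Dujmovi\'c, Eppstein, and Wood left the complexity of these problems unresolved for two parameters, treewidth and almost-tree number. We prove that all three are NP-complete for constant values of either parameter. They are hard on graphs of treewidth two with bounded degree and bounded pathwidth, and also on graphs of pathwidth three. The values two and three are optimal. It follows that, for every $q\ge3$, recognizing $q$-track graphs is NP-complete at pathwidth $q$, whereas every graph of smaller pathwidth has a $q$-track layout. Our proofs adapt the all-or-nothing method that Jansen et al.\ used for upward and rectilinear planarity. The new step is to enforce the conservation constraints by the nesting of curves in the drawing, so that they do not add to the width of the graph.
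\end{abstract}

\section{Introduction}

A graph is \emph{leveled planar} if it has a crossing-free straight-line drawing in which all vertices have integer $y$-coordinates, called \emph{levels}, and every edge joins two consecutive levels. These are the drawings in the layered style of Sugiyama et al.~\cite{STT81} that need neither crossings nor dummy vertices. If the levels are part of the input, such a drawing can be sought in linear time~\cite{JLM98}. If they are not, the problem is NP-complete, as Heath and Rosenberg showed~\cite{HR92}.

This paper studies leveled planarity together with two graph parameters. The \emph{track number}~\cite{DMW05,DPW04} governs the volume of three-dimensional grid drawings, and the \emph{layered pathwidth} measures path decompositions against a layering of the graph. Bannister, Devanny, Dujmovi\'c, Eppstein, and Wood~\cite{BDDEW19} proved that the leveled planar graphs are exactly the bipartite graphs of track number at most three, and exactly the graphs of layered pathwidth one. Hence both parameters are NP-hard to compute.

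Several restrictions make these problems easy. Bipartite outerplanar graphs are always leveled planar~\cite{BDDEW19,FLW03}, and graphs of pathwidth $p$ have track number at most $p+1$~\cite{DMW05}. Leveled planarity is fixed-parameter tractable in the number of levels~\cite{DFK08}, and all three problems are (non-uniformly) fixed-parameter tractable in the treedepth~\cite{BDDEW19}. Bannister et al.\ also examined the treewidth and the \emph{almost-tree number}, which is the largest cyclomatic number of a block. They showed that the methods that work for book layouts fail for these two parameters, and they left the complexity unresolved.

The closest recent progress concerns queue layouts. Bekos et al.~\cite{BDF26} proved that recognizing queue number one is NP-complete for outerplanar graphs of pathwidth five. Leveled planar graphs have queue number one~\cite{HR92}, but that result depends on odd cycles and does not carry over: an outerplanar graph is leveled planar precisely when it is bipartite. To our knowledge, no hardness result for bounded treewidth was known for any of our three problems. We settle both parameterizations.

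\begin{theorem}\label{th:main}
It is NP-complete to decide whether a connected bipartite graph is leveled planar, even on each of the following classes:
\begin{enumerate}
\item[(a)] graphs of treewidth $2$, pathwidth at most $6$, and maximum degree at most $20$;
\item[(b)] graphs of pathwidth at most $3$;
\item[(c)] graphs of almost-tree number at most $37$.
\end{enumerate}
The same holds for deciding whether the track number is at most $3$, and whether the layered pathwidth is $1$. Unless the Exponential Time Hypothesis (ETH) fails, none of the three problems has a $2^{o(\sqrt n)}$-time algorithm on $n$-vertex graphs of class~(b).
\end{theorem}

So, unless $\mathrm{P}=\mathrm{NP}$, the problems are not even in XP for either parameter. The treewidth in~(a) and the pathwidth in~(b) cannot be lowered, because forests and bipartite graphs of pathwidth two are always leveled planar. For track layouts we obtain the exact threshold for every number of tracks from three on.

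\begin{corollary}\label{cor:tracks}
Fix $q\ge3$ and $p$. Deciding whether a graph of pathwidth at most $p$ has track number at most $q$ is NP-complete if $p\ge q$. If $p<q$, the answer is always yes.
\end{corollary}

Our method comes from Jansen, Khazaliya, Kindermann, Liotta, Montecchiani, and Simonov~\cite{JKK23}, who proved upward and rectilinear planarity testing W[1]-hard parameterized by treewidth. Following Garg and Tamassia~\cite{GT01}, they encode a number $w$ by a thin rigid gadget, a \emph{tendril}, that contributes either $w$ or $-w$ to a sum that must vanish. Since nothing in between is possible, terms of different sizes cannot compensate for each other. This lets two conservation constraints share a vertex and makes the underlying flow problem planar, a device that also appears in~\cite{DLP19}.

We use tendrils that measure differences of levels instead of angles. In~\cite{JKK23} the constructed graph inherits the treewidth of the flow instance. We avoid this by cutting the planar instance into paths and winding the paths into a spiral, where neighboring paths constrain each other without any edge between them. This gives~(a). For~(b) and~(c) we use terms of different sizes to pack several constraints into one short cycle. Letting the drawing carry interactions that are absent from the graph is also the theme of the hardness proof for crossing number at constant pathwidth~\cite{HK24}.

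Section~\ref{sec:prelim} defines the intermediate problems. Section~\ref{sec:overview} explains the reductions and derives Theorem~\ref{th:main} from three lemmas, and Section~\ref{sec:conclusion} lists open questions. The three lemmas are marked with ``$\star$'' and are proved in full in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The width parameters are defined in Appendix~\ref{app:prelim}. All drawings are polygonal. The \emph{height} $y(v)$ of a point $v$ is its $y$-coordinate, and the \emph{span} of a drawn graph is the difference between its largest and smallest height. By \LP{} we mean the problem of recognizing leveled planar graphs. In the problems below, all numbers are given in unary.

\defproblem{\CO}{A graph $P$ with capacities $c\colon E(P)\to\mathbb Z_{\ge0}$.}{Can the edges be directed so that, at each vertex, the entering edges and the leaving edges have the same total capacity?}

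Jansen et al.\ give a polynomial-time reduction from \textsc{Multicolored Clique} to this problem, with polynomially bounded capacities. We use the following consequence.

\begin{theorem}[{\cite[Lemma 2]{JKK23}; see also~\cite{DLP19}}]\label{th:co}
\CO{} is NP-hard on simple triconnected planar graphs with capacities given in unary.
\end{theorem}

The next problem arranges the same kind of choices in a grid.

\defproblem{\RA}{Even integers $c_{i,j}\ge0$ for $i\in[k]$ and $j\in[m]$, and a set of \emph{ties} $\mathcal T\subseteq[k-1]\times[m]$.}{Are there integers $x_{i,j}$ such that $x_{i,0}=0$ and $|x_{i,j}-x_{i,j-1}|=c_{i,j}$ for all $i\in[k]$ and $j\in[m]$, and $x_{i,j}=x_{i+1,j}$ for all $(i,j)\in\mathcal T$?}

A \emph{linkage} $(H,w)$ is a connected graph $H$ with positive integer edge lengths $w$. A \emph{folding} of it is a crossing-free drawing in which every edge $uv$ is a strictly $y$-monotone curve with $|y(u)-y(v)|=w(uv)$.

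\defproblem{\FF}{A linkage $(H,w)$.}{Does $(H,w)$ have a folding?}

Versions of this problem with a prescribed embedding were studied by Abel et al.~\cite{ADD13,ADD18}. If all lengths are $1$, the edges of a folding can be straightened without creating crossings, and the problem is \LP.

Our second reduction starts from \SAT, the satisfiability problem in which each clause has three literals on distinct variables and each variable occurs at most four times. Tovey~\cite{Tov84} proved it NP-complete by a reduction of linear size. With the sparsification lemma~\cite{IPZ01}, ETH therefore excludes a $2^{o(m)}$-time algorithm for formulas with $m$ clauses.

\section{Overview}\label{sec:overview}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.72]
\foreach \d in {0,0.12,0.24}{
  \draw (0,{-0.5-\d}) arc[start angle=-90,end angle=90,radius={0.75+\d}]
    arc[start angle=90,end angle=270,radius={1.25+\d}]
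    arc[start angle=-90,end angle=90,radius={1.75+\d}];}
\draw[very thick] (0,-0.5)--(0,-0.74);
\node at (0.2,-2.3) {(i)};
\begin{scope}[xshift=5.3cm]
  \draw (0,0)--(1,0.7)--(1,-0.6)--cycle;
  \draw (0,0)--(1.2,1.9)--(1.2,-1.4)--cycle;
  \draw (0,0)--(-1,1.0)--(-1,-0.3)--cycle;
  \draw (0,0)--(-1.2,1.6)--(-1.2,-1.7)--cycle;
  \fill (0,0) circle (2pt) node[above=3pt] {$s$};
  \node at (0,-2.3) {(ii)};
\end{scope}
\begin{scope}[xshift=9.3cm,yshift=-1.75cm]
  \foreach \i in {1,2,3}{\foreach \x in {-0.6,0,0.6}{
    \draw (0.6,{\i-1})--(\x,\i)--(-0.6,{\i+1}); \fill (\x,\i) circle (2pt);}}
  \fill (0.6,0) circle (2pt) node[right] {$a_0$};
  \fill (-0.6,4) circle (2pt) node[left] {$b_4$};
  \node at (0,-0.55) {(iii)};
\end{scope}
\end{tikzpicture}
\caption{(i) Three strands of the spiral. (ii) Nested petals on the two sides of $s$. (iii) The rod of length $4$.}
\label{fig:gadgets}
\end{figure}

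\subsection{Hardness of \FF{} for bounded degree}

A circulating orientation of a plane graph amounts to a choice of heights for the vertices of the dual graph, such that the ends of each dual edge differ by its capacity. This resembles a folding, but the dual may have large treewidth, and the heights need not be compatible with any crossing-free drawing.

We deal with both difficulties at once. First we sweep across the dual with a sequence of paths. Each path becomes a row of \RA, and a tie records that two consecutive paths pass through the same vertex. Next, each row becomes a path of a linkage, called a \emph{strand}. The strands are attached to a cycle at one end and are otherwise disjoint. Rigid strands on both sides force them to wind outwards together; see Fig.~\ref{fig:gadgets}(i). The current value of a row shifts its strand up or down.

An outer strand must turn above its inner neighbor at the top of the spiral, and below it at the bottom. If two strands are far apart, this costs nothing. If we bring them to distance one for a full revolution, the top gives $x_{i,j}\le x_{i+1,j}$ and the bottom gives $x_{i,j}\ge x_{i+1,j}$. A tie thus needs no edge.

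\begin{lemma}[$\star$]\label{lem:spiral}
\FF{} is NP-hard on linkages of treewidth $2$, pathwidth at most $3$, and maximum degree at most $4$.
\end{lemma}

\subsection{Hardness of \FF{} for cycles through one vertex}

Consider cycles, called \emph{petals}, that share only a vertex $s$. Suppose that each has one edge going up from $s$ and one going down. Every petal then encloses the points just to the left of $s$ or those just to the right, and petals on the same side are nested; see Fig.~\ref{fig:gadgets}(ii). Among any three petals there are therefore two whose height ranges are strictly nested.

Around a petal, the signed edge lengths sum to zero. We choose nine lengths for which this equation splits into independent ones, as conservation does at a crossing vertex in~\cite{JKK23}. Up to reflection, the petal is left with two height ranges that we can prescribe. For every occurrence of a literal, one petal chooses between a range that belongs to the variable and a range that belongs to the clause. The restriction on triples then expresses satisfiability.

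\begin{lemma}[$\star$]\label{lem:petals}
An instance of \SAT{} with $m$ clauses can be transformed in polynomial time into an equivalent instance of \FF{} that consists of $\Oh(m)$ cycles with nine edges each, which share one vertex and are otherwise disjoint. All lengths are $\Oh(m)$.
\end{lemma}

\subsection{From \FF{} to the three layout problems}

Finally, we replace each edge of length $\ell$ by a tendril whose two poles are exactly $\ell$ levels apart in every leveled planar drawing. The simplest one is a \emph{rod}, a strip of copies of $K_{2,3}$; see Fig.~\ref{fig:gadgets}(iii). Rigid pieces built from $K_{2,3}$ were already used by Heath and Rosenberg~\cite{HR92}. Rods give class~(b), but a cycle of rods has treewidth three and large cyclomatic number. For the other two classes we join the poles by five plain paths, and pull these paths taut by hanging a graph of large span on each of them.

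\begin{lemma}[$\star$]\label{lem:final}
Given a linkage produced by Lemma~\ref{lem:spiral} or Lemma~\ref{lem:petals}, one can compute in polynomial time a connected bipartite graph $G$ that is leveled planar if and only if the linkage has a folding. For Lemma~\ref{lem:spiral}, the graph $G$ is in class~(a). For Lemma~\ref{lem:petals}, it can be chosen in class~(b), with $\Oh(m^2)$ vertices, or in class~(c).
\end{lemma}

The levels and the order of the vertices on each level certify leveled planarity, so the problem is in NP. The three lemmas now give Theorem~\ref{th:main} for \LP, including the bound under ETH. On bipartite graphs the other two problems coincide with it (Theorem~\ref{th:equiv}).

For Corollary~\ref{cor:tracks}, add to a graph a vertex adjacent to all others. It must be alone on its track, and then its edges take part in no crossing. So the track number rises by exactly one, while the pathwidth rises by at most one. Doing this $q-3$ times to the graphs of class~(b) proves hardness for $p\ge q$. The case $p<q$ is Theorem~\ref{th:pw}.

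\section{Conclusion}\label{sec:conclusion}

Leveled planarity, track number three, and layered pathwidth one become NP-complete at the first values of treewidth and of pathwidth for which a bipartite graph can be a no-instance. They are also hard for constant almost-tree number. The graphs of class~(a) have bounded degree and pathwidth, and hence bounded cutwidth, so that parameter does not help either.

We reach the two optimal width bounds with different graphs, and we do not know whether the problems stay hard when both bounds hold at once. Our graphs also have unbounded bandwidth and feedback vertex number. It remains open whether either parameter leads to a tractable case, and how far the constants $20$ and $37$ can be lowered.

\appendix

\section{Preliminaries}\label{app:prelim}

\subsection{Width parameters and track layouts}

A \emph{tree decomposition} of a graph assigns a set of vertices, a \emph{bag}, to each node of a tree. The ends of every edge must share a bag, and the bags containing any one vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one, and the \emph{treewidth} is the least width of a tree decomposition. Requiring the tree to be a path gives \emph{path decompositions} and the \emph{pathwidth}. The \emph{cyclomatic number} of a connected graph $G$ is $|E(G)|-|V(G)|+1$.

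A \emph{layering} partitions the vertices into a sequence of layers such that each edge lies within one layer or joins consecutive layers. The \emph{layered pathwidth} is the least $r$ for which there are a layering and a path decomposition in which each bag has at most $r$ vertices of each layer.

A \emph{$q$-track layout} partitions the vertices into $q$ linearly ordered independent sets, the \emph{tracks}, without crossings. Here edges $uv$ and $u'v'$ \emph{cross} if $u$ precedes $u'$ on one track and $v'$ precedes $v$ on another. The \emph{track number} is the least such $q$.

\begin{theorem}[\cite{BDDEW19}]\label{th:equiv}
For a graph $G$ the following are equivalent: $G$ is leveled planar; $G$ has layered pathwidth $1$; $G$ is bipartite and has a $3$-track layout.
\end{theorem}

\begin{theorem}[\cite{DMW05}]\label{th:pw}
A graph of pathwidth $p$ has track number at most $p+1$.
\end{theorem}

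\subsection{Replacing an edge in a drawing}

A drawing is \emph{monotone} if it is crossing-free and all its edges are strictly $y$-monotone. We use the following standard operation several times.

\begin{lemma}\label{lem:subst}
Let $uv$ be an edge of a monotone drawing $\Gamma$. Let $J$ be a graph that shares only $u$ and $v$ with $\Gamma$. Suppose that $J$ has a monotone drawing in which $u$ and $v$ have the same heights as in $\Gamma$, and all other heights lie strictly between these two. Then the graph obtained by replacing $uv$ with $J$ has a monotone drawing in which all vertices keep their heights.
\end{lemma}
\begin{proof}
Let $y(u)<y(v)$, let the edge be the curve $x=\varphi(y)$, and put $\mu(y)=\min\{y-y(u),\,y(v)-y\}$. As $\Gamma$ is polygonal, for small $\varepsilon>0$ the region $|x-\varphi(y)|\le\varepsilon\mu(y)$ meets the rest of $\Gamma$ only in $u$ and $v$. Shear and translate the drawing of $J$ horizontally so that $u$ and $v$ lie on the $y$-axis. For large $K$ it then lies in the region $|x|\le K\mu(y)$. Now apply the map $(x,y)\mapsto(\varphi(y)+\varepsilon x/K,\,y)$ to it. \qed
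\end{proof}

If $J$ is a path from $u$ to $v$ in which adjacent vertices have different heights, a monotone drawing with these heights always exists: place the vertices from left to right.

\section{From \CO{} to \RA}

\begin{lemma}\label{lem:rows}
\RA{} is NP-hard.
\end{lemma}
\begin{proof}
Let $(P,c)$ be an instance as in Theorem~\ref{th:co}. Double all capacities, so that they are even. Let $D$ be the dual of $P$, which is again simple and triconnected, and give each dual edge the capacity of its primal edge. An orientation of $P$ is circulating exactly when sending $c(e)$ units along each edge $e$ yields a circulation. The integer circulations of a plane graph are exactly the differences of integer potentials on its faces. Hence $(P,c)$ is a yes-instance if and only if there is a function $z\colon V(D)\to\mathbb Z$ with
\begin{equation}\label{eq:pot}
|z(u)-z(v)|=c(uv)\qquad\text{for all }uv\in E(D).
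\end{equation}

We use the standard properties of planar $st$-graphs~\cite[Chapter~4]{DETT99}. Compute an $st$-numbering $v_0,\dots,v_m$ of $D$ in which $v_0v_m$ is an edge of the outer face, and direct each edge towards its larger index. Regard the outer face as two faces, one on the left and one on the right. The faces can be numbered $0,\dots,k$, starting with the left outer face and ending with the right one, so that every edge $e$ has a smaller number $\lambda(e)$ on its left than the number $\lambda'(e)$ on its right. Put $I(e)=\{\lambda(e)+1,\dots,\lambda'(e)\}$.

Around a vertex $v\notin\{v_0,v_m\}$, the incoming edges are consecutive, and so are the outgoing edges. Thus the sets $I(e)$ of the incoming edges partition a nonempty interval $I(v)$, and those of the outgoing edges partition the same interval. The sets of the edges at $v_0$ partition $I(v_0):=[k]$, and likewise at $v_m$. It follows that, for each $i\in[k]$, the edges $e$ with $i\in I(e)$ form a directed path $\pi_i$ from $v_0$ to $v_m$. This path contains $v$ if and only if $i\in I(v)$.

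For $i\in[k]$ and $j\in[m]$, let $c_{i,j}$ be the capacity of the edge by which $\pi_i$ enters $v_j$, or $0$ if $\pi_i$ avoids $v_j$. Let $(i,j)$ be a tie if both $\pi_i$ and $\pi_{i+1}$ contain $v_j$.

Suppose that $z$ satisfies~\eqref{eq:pot}, and shift it so that $z(v_0)=0$. Let $x_{i,j}$ be the value of $z$ at the last vertex of $\pi_i$ with index at most $j$. This solves the instance of \RA.

Conversely, let $x$ be a solution. Since $I(v_j)$ is an interval, $x_{i,j}$ has the same value for all $i\in I(v_j)$. Call this value $z(v_j)$. An edge $v_hv_j$ with $h<j$ lies on some $\pi_i$, and this path avoids $v_{h+1},\dots,v_{j-1}$. So $x_{i,j-1}=x_{i,h}$, and $|z(v_j)-z(v_h)|=c_{i,j}=c(v_hv_j)$. \qed
\end{proof}

\section{From \RA{} to \FF}

This section proves Lemma~\ref{lem:spiral}. Fix an instance of \RA{} and set
\[
S=\max_{i\in[k]}\sum_{j\in[m]}c_{i,j},\qquad g=2S+1,\qquad \Lambda=(k+4)g,\qquad T=2m+3.
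\]

\subsection{The construction}

There are strands $-1,0,\dots,k+2$. Strands $1,\dots,k$ represent the rows, and the other four are the \emph{guards}. Each strand has \emph{turns} $t=1,\dots,T$, and turn $t$ belongs to column $j(t)=\min\{m,\lfloor t/2\rfloor\}$. Define the \emph{radii} by
\[
R_{-1,t}=t\Lambda,\qquad
R_{i+1,t}=R_{i,t}+\begin{cases}1&\text{if }(i,j(t))\in\mathcal T,\\ g&\text{otherwise.}\end{cases}
\]
No tie involves a guard. Hence, for every row $i\in[k]$ and every $\xi$ with $|\xi|\le S$,
\begin{equation}\label{eq:band}
t\Lambda=R_{-1,t}<R_{0,t}<R_{i,t}+\xi<R_{k+1,t}<R_{k+2,t}<(t+1)\Lambda .
\end{equation}
For $i\in[k]$, let $d_{i,t}=c_{i,t/2}$ if $t$ is even and $t\le2m$, and $d_{i,t}=0$ otherwise.

The linkage $(H,w)$ has a vertex $p_{i,t}$ for each strand $i$ and turn $t$. We call $(-1)^tR_{i,t}$ its \emph{nominal height}. The remaining parts are as follows.
\begin{itemize}
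\item The \emph{root cycle} consists of the path $p_{-1,1},p_{0,1},\dots,p_{k+2,1}$, with edges of length $g$, and a \emph{closing edge} $p_{-1,1}p_{k+2,1}$ of length $(k+3)g$.
\item For $i\in\{-1,k+1\}$ and $2\le t\le T$, add the edges $p_{i,t-1}p_{i,t}$ and $p_{i+1,t-1}p_{i+1,t}$ of the guards $i$ and $i+1$, the \emph{rung} $p_{i,t}p_{i+1,t}$, and the \emph{diagonal} $p_{i,t-1}p_{i+1,t}$. The length of each is the distance between the nominal heights of its ends.
\item For $i\in[k]$ and $2\le t\le T$, join $p_{i,t-1}$ to $p_{i,t}$ by a new path, called a \emph{run}, whose edges have lengths $R_{i,t-1}$, $d_{i,t}$, $R_{i,t}$ in this order. If $d_{i,t}=0$, the middle edge is contracted.
\end{itemize}
Each strand is a path from $p_{i,1}$ to $p_{i,T}$. The strands are pairwise disjoint and meet the root cycle only in their first vertices. All lengths are polynomially bounded.

The graph $H$ consists of a cycle, two strips of triangles glued to two of its edges, and $k$ pendant paths. So it has treewidth $2$ and maximum degree $4$. To obtain a path decomposition of width $3$, first list the triangles of the strip between guards $-1$ and $0$, from its far end to the root cycle. Then walk along the root path with $p_{-1,1}$ in every bag. At $p_{i,1}$, for $i\in[k]$, traverse strand $i$ while keeping $p_{i,1}$ as well. Finally list the triangles of the other strip.

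\subsection{Correctness of the reduction}

\begin{lemma}\label{lem:spiral1}
If the instance of \RA{} has a solution, then $(H,w)$ has a folding.
\end{lemma}
\begin{proof}
Let $x$ be a solution, so that $|x_{i,j}|\le S$, and set $x_{i,j}=0$ for the guards. Put $\rho_{i,t}=R_{i,t}+(-1)^tx_{i,j(t)}$. If $(i,j(t))$ is a tie, then $\rho_{i+1,t}-\rho_{i,t}=1$. Otherwise this difference is at least $g-2S=1$. Together with~\eqref{eq:band}, this shows that $\rho_{i,t}$ is strictly increasing in the lexicographic order of $(t,i)$.

Place $p_{i,t}$ on the $y$-axis at height $(-1)^t\rho_{i,t}$, and treat each run as a single edge for now. The rungs and the edges of the root path join consecutive points of the axis, and we draw them on the axis. An edge between turns $t-1$ and $t$ goes to the right of the axis if $t$ is even, and to the left if $t$ is odd. The closing edge goes to the left.

No two edges on the same side have interleaving ends. For two edges with the same $t$, the order of the strands at one end is never the reverse of their order at the other end, so the edges are nested. If the values of $t$ differ, they differ by at least two, and the later edge encloses the earlier one. The closing edge passes only vertices of turn $1$, which have no other edges on the left. Hence all these edges can be drawn as monotone curves without crossings.

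The inner vertices of a run must have heights $x_{i,j(t-1)}$ and $x_{i,j(t)}$. These lie in $[-S,S]$, strictly between the heights of the ends of the run. Lemma~\ref{lem:subst} completes the folding. \qed
\end{proof}

\begin{lemma}\label{lem:spiral2}
If $(H,w)$ has a folding, then the instance of \RA{} has a solution.
\end{lemma}
\begin{proof}
The closing edge is as long as the root path, so the root path is monotone. After a translation and possibly a reflection, its vertices have their nominal heights. A number is determined by its distances to two distinct numbers. Proceeding triangle by triangle, we see that all vertices of the guards have their nominal heights.

A \emph{window} is a pair $L<U$ such that the root cycle lies strictly between heights $L$ and $U$. Follow the curve of a strand from its first vertex. The strand \emph{escapes upwards} if it reaches height $U$ without having reached $L$, and \emph{downwards} if it reaches $L$ without having reached $U$. The next claim is an obstruction of the kind known from level planarity~\cite{HKL04}.

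\begin{numclaim}\label{cl:window}
In no window do four strands $i_1<i_2<i_3<i_4$ escape in alternating directions.
\end{numclaim}
\begin{proof}
Suppose they do. Keep only the root cycle and the four strands up to the points where they escape. Add a vertex above the window, joined to the two upper escape points, and a vertex below it, joined to the two lower ones. Connect the two new vertices by a curve far to the right. The result is a crossing-free drawing. It is also a subdivision of $K_{3,3}$, in which one side consists of $p_{i_1,1}$, $p_{i_3,1}$, and the new vertex joined to strands $i_2$ and $i_4$. This is a contradiction. \qed
\end{proof}

\begin{numclaim}\label{cl:shape}
For each $i\in[k]$ there are numbers $\xi_{i,1}=0,\xi_{i,2},\dots,\xi_{i,T-1}$ with $|\xi_{i,t}-\xi_{i,t-1}|=d_{i,t}$ such that, for $t\le T-1$, we have $y(p_{i,t})=(-1)^tR_{i,t}+\xi_{i,t}$. For $2\le t\le T-1$, the inner vertices of the run ending in $p_{i,t}$ have heights $\xi_{i,t-1}$ and $\xi_{i,t}$.
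\end{numclaim}
\begin{proof}
Such numbers automatically satisfy $|\xi_{i,t}|\le S$. We use induction on $t$, the case $t=1$ being known. Let $2\le t\le T-1$. We treat even $t$; for odd $t$, exchange up and down. By induction and~\eqref{eq:band}, the root cycle and all strands up to turn $t-1$ lie in the strip $|y|<t\Lambda$.

Take the window $L=-t\Lambda$, $U=R_{0,t}$. Guards $0$ and $k+1$ escape upwards on their way to turn $t$. Guard $-1$ turns at height $t\Lambda<U$ and then descends to $-(t+1)\Lambda$, so it escapes downwards. By Claim~\ref{cl:window}, applied to $-1<0<i<k+1$, strand $i$ does not escape downwards.

The run starts at height $-R_{i,t-1}+\xi_{i,t-1}$. If its first edge went down, it would end at
\[
-2R_{i,t-1}+\xi_{i,t-1}<-2(t-1)\Lambda\le L,
\]
and the strand would escape downwards. So this edge goes up to $\xi_{i,t-1}$. The middle edge leads to a height $\xi_{i,t}:=\xi_{i,t-1}\pm d_{i,t}$, still inside the window. If the last edge went down, it would end at $\xi_{i,t}-R_{i,t}<L$. So it goes up to $R_{i,t}+\xi_{i,t}$. \qed
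\end{proof}

Set $x_{i,0}=0$ and $x_{i,j}=\xi_{i,2j}=\xi_{i,2j+1}$ for $j\in[m]$. These numbers are even and satisfy $|x_{i,j}-x_{i,j-1}|=c_{i,j}$. It remains to check a tie $(i,j)$.

Suppose that $x_{i,j}>x_{i+1,j}$, and let $t=2j$. The two values differ by at least $2$, while $R_{i+1,t}=R_{i,t}+1$. Hence $p_{i,t}$ is higher than $p_{i+1,t}$. Take the window $L=-t\Lambda$, $U=y(p_{i,t})$. By~\eqref{eq:band} and Claim~\ref{cl:shape}, strands $i$ and $k+1$ escape upwards by turn $t$. Strands $-1$ and $i+1$ stay below $U$ until turn $t+1$, where they are below $L$. They escape downwards, contrary to Claim~\ref{cl:window}.

If $x_{i,j}<x_{i+1,j}$, let $t=2j+1$. Now $p_{i,t}$ is lower than $p_{i+1,t}$, and the same argument applies with up and down exchanged. In both cases $t+1\le T-1$, as Claim~\ref{cl:shape} requires. Thus $x_{i,j}=x_{i+1,j}$. \qed
\end{proof}

Lemmas~\ref{lem:rows}, \ref{lem:spiral1}, and~\ref{lem:spiral2} together prove Lemma~\ref{lem:spiral}.

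\section{From \SAT{} to \FF}

This section proves Lemma~\ref{lem:petals}. The common vertex $s$ of the petals always has height $0$. A petal whose highest vertex has height $\alpha$ and whose lowest vertex has height $-\beta$ has \emph{reach} $(\alpha,\beta)$.

\subsection{The petal gadget}

Let $K$ be a positive integer, and let $(a^+,b^+)$ and $(a^-,b^-)$ be two integer points in $[K,2K]^2$, possibly equal. We call them the \emph{options} of the petal. For a sign $\tau=\pm1$ and $\nu\in[3]$, put
\[
(A_1^\tau,A_2^\tau,A_3^\tau)=(a^\tau,\,-a^\tau-b^\tau,\,b^\tau),\quad
F_\nu=A_\nu^++A_\nu^-,\quad D_\nu=2(A_\nu^+-A_\nu^-).
\]
The petal is a cycle that starts at $s$, runs through three \emph{sections} of three edges each, and returns to $s$. Its edge $e$ has length $|\ell_e|$, where the nonzero integers $\ell_e$ are as follows.
\[
\begin{array}{c@{\quad}|@{\quad}l@{\qquad}l@{\qquad}l}
\text{section}&\text{first edge}&\text{middle edge}&\text{last edge}\\\hline
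1&100F_1+5&100D_1+1&100F_1+5\\
2&100F_2+5&100D_2-2&100F_2-25\\
3&100F_3+5&100D_3+1&100F_3+5
\end{array}
\]
An assignment of heights to the vertices of the petal is \emph{valid} if the ends of each edge differ by its length.

\begin{lemma}\label{lem:petal}
The petal has exactly four valid assignments. For each $\tau=\pm1$ there is one with reach $(400a^\tau+10+\tau,\ 400b^\tau+10+\tau)$, and there is its reflection, for which the two coordinates are exchanged. In all four, $s$ has one neighbor above it and one below it, and the inner vertices of each section lie strictly between the ends of the section.
\end{lemma}
\begin{proof}
Valid assignments correspond to signs $\sigma_e=\pm1$ with $\sum_e\sigma_e\ell_e=0$, where $\sigma_e\ell_e$ is the change of height along $e$. Let $\theta_e$ be the constant term of $\ell_e$ in the table. Then $\sum_e\sigma_e\theta_e$ is divisible by $100$ and has absolute value at most $54$, so it is zero. The six first and last edges contribute a multiple of $5$ to this sum, and the three middle edges contribute at most $4$ in absolute value. So both contributions are zero.

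In each of these two sets of edges, one $\theta_e$ is minus the sum of the others, which are positive. Hence the six first and last edges have a common sign $\sigma$, and the middle edges have a common sign $\sigma\tau$. Conversely, all four such choices are valid, since $\sum_\nu F_\nu=\sum_\nu D_\nu=0$.

As $2F_\nu+\tau D_\nu=4A_\nu^\tau$, section $1$ changes the height by $\sigma(400a^\tau+10+\tau)$, and section $3$ changes it by $\sigma(400b^\tau+10+\tau)$. The numbers $A_\nu^+$ and $A_\nu^-$ have the same sign and differ by a factor of at most two, so $|D_\nu|\le\frac23|F_\nu|<|F_\nu|$. In each section, the first and last edges therefore go in the same direction, and both are longer than the middle edge. This puts the inner vertices strictly between the ends and gives the stated reach. Finally, the first edge of section $1$ and the last edge of section $3$ go in the same direction, so the neighbors of $s$ lie on opposite sides of height $0$. \qed
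\end{proof}

In the two assignments with sign $\tau$, we say that the petal \emph{takes} the option $(a^\tau,b^\tau)$.

\subsection{The reduction and its correctness}

Consider an instance of \SAT{} with $n$ variables and $m$ clauses, where we may assume that $n\le3m$. Let $K=12(n+m+1)$. For a \emph{cell} $z\in[n+m]$, a \emph{group} $\gamma\in\{0,1,2\}$, and a \emph{rank} $r\in\{0,1,2,3\}$, define
\[
\pi(z,\gamma,r)=(K+12z+r+4\gamma,\ K+12z+r-4\gamma)\in[K,2K]^2 .
\]
Give distinct ranks to the occurrences of each variable, and number the literals of each clause by $0,1,2$. The linkage consists of the following petals, which share only $s$.
\begin{itemize}
\item For each variable $i$, an \emph{anchor} petal with both options equal to $\pi(i,0,0)$.
\item For each clause $j$ and each $\gamma\in\{0,1,2\}$, a petal for literal $\gamma$ of the clause. Let this literal be the occurrence of variable $i$ with rank $r$. The \emph{clause option} of the petal is $\pi(n+j,\gamma,0)$. Its \emph{variable option} is $\pi(i,1,r)$ if the literal is positive, and $\pi(i,2,r)$ if it is negative.
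\end{itemize}
There are $n+3m=\Oh(m)$ petals, and all lengths are $\Oh(K)=\Oh(m)$.

\begin{lemma}\label{lem:sat1}
If the formula is satisfiable, then the linkage has a folding.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and one true literal in each clause. The petals of these literals take their variable options, and those of the other literals take their clause options. We use the unreflected assignments of Lemma~\ref{lem:petal}, for the anchors as well. In each cell, options from at most two groups are taken. Assign one of these groups to the left of $s$ and the other to the right.

Two options taken on the same side either lie in different cells or have the same cell and group and different ranks. In both cases one of them is strictly larger in both coordinates; for different cells this holds because $12-3>8$. The same is then true of the reaches.

List the reaches on the right in increasing order as $(\alpha_1,\beta_1),(\alpha_2,\beta_2),\dots$. Draw the $h$-th petal as the triangle with corners $(0,0)$, $(1+h\varepsilon,\alpha_h)$, and $(1+h\varepsilon,-\beta_h)$. For small $\varepsilon>0$, each triangle lies in the interior of the next, apart from the point $s$. Treat the left side symmetrically. Finally, replace the sides of each triangle by the three sections of its petal, using Lemma~\ref{lem:subst}. \qed
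\end{proof}

\begin{lemma}\label{lem:sat2}
If the linkage has a folding, then the formula is satisfiable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:petal}, each petal takes one of its options.

\begin{numclaim}\label{cl:three}
In no cell are options from all three groups taken.
\end{numclaim}
\begin{proof}
Suppose that three petals take such options. A short horizontal segment centered at $s$ meets the drawing only in $s$. Each petal passes through $s$ from below to above, so its interior contains one of the two open halves of the segment. Hence two of the three petals have intersecting interiors. These two Jordan curves meet only in $s$, so one of them lies in the interior of the other, apart from $s$. Its reach is then strictly smaller in both coordinates.

Write the two options as $(c+o,c-o)$ and $(c'+o',c'-o')$, with the coordinates exchanged for a petal that is reflected. The cell is the same, so $|c-c'|\le3$. The groups differ, so $|o|$ and $|o'|$ are distinct multiples of $4$, and $|o-o'|\ge4$. Each of the two points is therefore strictly larger than the other in one coordinate. This remains true after multiplying by $400$ and adding $9$ or $11$, which is a contradiction. \qed
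\end{proof}

Group $0$ of each variable cell is taken by the anchor. By Claim~\ref{cl:three}, groups $1$ and $2$ of that cell are not both taken. So there is a truth assignment that satisfies every literal whose petal takes its variable option. By Claim~\ref{cl:three} for the clause cells, every clause contains such a literal. \qed
\end{proof}

Lemmas~\ref{lem:sat1} and~\ref{lem:sat2} together prove Lemma~\ref{lem:petals}.

\section{From \FF{} to \LP}

A \emph{tendril of length $\ell$} is a connected graph with two \emph{poles} and the following properties.
\begin{description}
\item[T1] The poles are joined by a path with $\ell$ edges.
\item[T2] In every leveled planar drawing, the poles are exactly $\ell$ levels apart.
\item[T3] In some leveled planar drawing, all other vertices lie on levels strictly between those of the poles.
\end{description}

\begin{lemma}\label{lem:replace}
Let $G$ be obtained from a linkage $(H,w)$ by replacing every edge $uv$ with a tendril of length $6w(uv)$ with poles $u$ and $v$. Then $G$ is connected and bipartite, and it is leveled planar if and only if $(H,w)$ has a folding.
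\end{lemma}
\begin{proof}
By T2 and T3, the parity of the levels gives a $2$-coloring of each tendril in which both poles have the same color. So the connected graph $G$ is bipartite.

Given a folding, stretch it vertically by the factor $6$. Then use Lemma~\ref{lem:subst} to insert for each edge the drawing from T3 or its reflection. This gives a folding of $G$ with unit lengths, so $G$ is leveled planar. Conversely, in a leveled planar drawing of $G$, property T2 forces the paths from T1 to be monotone. After scaling, these paths form a folding of $(H,w)$. \qed
\end{proof}

\subsection{Rods}

The \emph{rod of length $\ell\ge2$} has vertices $a_0,\dots,a_{\ell-1}$, $b_1,\dots,b_\ell$, and $x_1,\dots,x_{\ell-1}$. For each $i\in[\ell-1]$, both $a_{i-1}$ and $b_{i+1}$ are adjacent to all of $b_i,x_i,a_i$. The poles are $a_0$ and $b_\ell$.

\begin{lemma}\label{lem:rod}
The rod of length $\ell$ is a tendril of length $\ell$. It has a path decomposition of width $2$ with one pole in the first bag and the other in the last.
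\end{lemma}
\begin{proof}
The path $a_0,b_1,\dots,b_\ell$ gives T1. For T3, put each vertex on the level given by its index, in the order $b_i,x_i,a_i$, as in Fig.~\ref{fig:gadgets}(iii).

For T2, note that a $4$-cycle cannot be drawn on two levels without a crossing. If $a_{i-1}$ and $b_{i+1}$ were on the same level, two of their three common neighbors would share a level, and we would have such a $4$-cycle. So they are two levels apart, with $b_i,x_i,a_i$ in between. This gives
\[
y(b_i)-y(a_{i-1})=y(b_{i+1})-y(b_i)=y(b_{i+1})-y(a_i).
\]
By induction on $i$, all edges of the path $a_0,b_1,\dots,b_\ell$ go in the same direction.

For the path decomposition, take for $i=1,\dots,\ell-1$ the three bags that consist of $a_{i-1}$, $b_{i+1}$, and one of $b_i,x_i,a_i$, in this order. \qed
\end{proof}

\subsection{Sheaths}

An \emph{$h$-core} is a connected leveled planar graph whose leveled planar drawings have minimum span exactly $h$. For an $h$-core $Y$, fix a drawing on the levels $1,\dots,h+1$ and a vertex $r$ that is leftmost on its level, say level $\lambda$. The \emph{sheath} of $Y$ consists of poles $u$ and $v$, five internally disjoint paths from $u$ to $v$ with $h+2$ edges each, and five copies of $Y$. On each path, the vertex at distance $\lambda$ from $u$ is identified with the vertex $r$ of one copy.

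\begin{lemma}\label{lem:sheath}
The sheath of an $h$-core is a tendril of length $h+2$.
\end{lemma}
\begin{proof}
Property T1 is clear. For T3, draw the five copies side by side. Insert the inner vertices of each path as the leftmost vertices of its copy on levels $1,\dots,h+1$. Put $u$ on level $0$ and $v$ on level $h+2$.

For T2, take any leveled planar drawing. Number the paths $Q_1,\dots,Q_5$ in their order around $u$, so that the cycle $Z=Q_1\cup Q_5$ bounds the outer face of their union. The cycle $Z'=Q_2\cup Q_4$ lies in the interior of $Z$, apart from $u$ and $v$. The copy of the core attached to $Q_3$ lies in the interior of $Z'$, so $Z'$ has span at least $h+2$. The cycle $Z$ has $2(h+2)$ edges, so its span is at most $h+2$. Hence both cycles have the same top level and the same bottom level, and these are $h+2$ apart. No point in the interior of $Z$ lies on either of these levels. So the highest and the lowest vertex of $Z'$ are the two poles. \qed
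\end{proof}

By Lemma~\ref{lem:rod}, the rod of length $h$ is an $h$-core, and for it we take $r=a_0$ and $\lambda=1$. For class~(c) we need cores with simple blocks. We use the classical fact that nested cycles require many levels~\cite{DLT84}.

\begin{lemma}\label{lem:onion}
For each $N\ge2$ there is a $2N$-core with $\Oh(N^2)$ vertices and almost-tree number $3$.
\end{lemma}
\begin{proof}
For $j\in[N]$, let $C_j$ be a cycle formed by a \emph{left path} $c^j_{-j},\dots,c^j_j$ and a \emph{right path} with the same ends and the same length. For $j\ge2$, add a vertex $o_j$ adjacent to $c^j_{-1}$ and $c^j_1$, and a vertex $n_j$ adjacent to $c^j_0$ and $c^j_2$. Put $o_1=c^1_0$, and add the edges $n_jo_{j-1}$ for $j\ge2$. The graph $Y$ consists of two copies of this graph, glued at $o_N$. Its blocks have cyclomatic number at most $3$.

To draw one copy, put $c^j_i$ on level $i$ and nest the cycles with $C_1$ innermost. For $j\ge2$, put $o_j$ directly to the left of $c^j_0$, and $n_j$ directly to the right of $c^j_1$. Between levels $0$ and $1$, the path $o_N,c^N_1,c^N_0,n_N,o_{N-1},\dots,o_1,c^1_1$ advances from left to right, and no crossings arise. The vertex $o_N$ is leftmost on its level, so we can add the mirror image on the left as the second copy. This drawing has span $2N$.

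Now take any leveled planar drawing of $Y$. For $j\ge2$, the paths $c^j_{-1}o_jc^j_1$ and $c^j_0n_jc^j_2$ have interleaving ends on $C_j$. So $C_j$ separates $o_j$ from $n_j$. It therefore separates $C_{j-1}$ from $C_{j+1}$, where $C_{N+1}$ denotes the cycle $C_N$ of the other copy. Two disjoint cycles cannot both lie inside each other, so by symmetry we may assume that $C_{N+1}$ lies outside $C_N$. Then $C_{N-1}$ lies inside $C_N$, and so $C_N$ lies outside $C_{N-1}$. Continuing, $C_{j-1}$ lies inside $C_j$ for all $2\le j\le N$. The $4$-cycle $C_1$ has span at least $2$, and each further cycle adds at least $2$. The span of $Y$ is thus at least $2N$. \qed
\end{proof}

\subsection{The three classes}

\begin{proof}[of Lemma~\ref{lem:final}]
In each case we apply Lemma~\ref{lem:replace}. The required lengths $\ell$ are multiples of $6$, so $\ell-2$ is even and at least $4$. As lengths are given in unary, the constructions take polynomial time.

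\emph{Class (a).} Take the linkage $(H,w)$ of Lemma~\ref{lem:spiral} and use sheaths of rods. Replacing edges by parallel paths preserves treewidth $2$, and so does attaching a rod at a single vertex. Each vertex of $H$ gets degree at most $4\cdot5=20$, and all other vertices have degree at most $5$.

After the poles of a sheath are deleted, each component is a rod with a path attached at $a_0$. So the remaining graph has a path decomposition with bags of size at most $3$. Take a path decomposition of $H$ with bags of size at most $4$, and repeat bags so that each edge of $H$ has a bag of its own that contains its ends. Replace this bag by the decomposition of the corresponding sheath without its poles, and add the old bag to every new one. The resulting bags have size at most $7$.

\emph{Class (b).} Take the linkage of Lemma~\ref{lem:petals} and use rods. Concatenate the decompositions of Lemma~\ref{lem:rod} around each petal, list the petals one after another, and add $s$ to all bags. The width is at most $3$. There are $\Oh(m)$ rods with $\Oh(m)$ vertices each.

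\emph{Class (c).} Take the linkage of Lemma~\ref{lem:petals} and use sheaths of the cores of Lemma~\ref{lem:onion}. The cores are attached at single vertices. Hence each block either lies in a core or is a cycle of nine edges in which every edge has been replaced by five paths. Its cyclomatic number is at most $45-9+1=37$. \qed
\end{proof}

\end{document}
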